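\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\fka}{\mathfrak{a}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Convergent $F$-isocrystals without companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

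\begin{abstract}
An overconvergent $F$-isocrystal with algebraic Frobenius eigenvalues on a smooth variety over a finite field has $\ell$-adic companions. We show that this fails for convergent $F$-isocrystals on every smooth affine variety of positive dimension, even when all the Frobenius polynomials are those of elliptic curves. On a curve, we find the exact growth rate of wild ramification at which the set of such systems of polynomials passes from finite to uncountable. The finiteness rests on a bound for the least non-split point of an Artin--Schreier covering which is half the one given by the Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Conjecture~1.2.10 of \cite{WeilII} predicts that a lisse sheaf on a variety over a finite field of characteristic $p$ has companions at the other primes, including $p$. At $p$, the expected objects are overconvergent $F$-isocrystals. We call a lisse Weil $\overline{\Q}_\ell$-sheaf ($\ell\neq p$) or an overconvergent $F$-isocrystal with coefficients in $\overline{\Q}_p$ a \emph{coefficient object}. For curves the result is the following.

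\begin{thm}[Lafforgue {\cite[VII.6]{Laf}}, Abe \cite{Abe}]\label{thm:LA}
Let $C$ be a smooth connected curve over a finite field and $\calE$ an irreducible coefficient object on $C$ with determinant of finite order.
\begin{enumerate}
\item The Frobenius polynomials $P_x(\calE,t)$, $x\in\lvert C\rvert$, have coefficients in a number field $E$.
\item Their roots have absolute value $1$ at every archimedean place and are units at every finite place prime to $p$.
\item For every prime $\ell$, including $p$, and every embedding $\iota\colon E\hookrightarrow\overline{\Q}_\ell$, there is a coefficient object with Frobenius polynomials $\iota P_x(\calE,t)$.
\end{enumerate}
\end{thm}

The same holds on smooth varieties of any dimension, by work of Deligne, Drinfeld, Abe--Esnault and Kedlaya (\cite{Del}, \cite{Dri}, \cite{AE}, \cite{KedI}, \cite{KedII}).

There is a second, larger category at $p$, that of convergent $F$-isocrystals. It contains the Dieudonn\'e isocrystals of all $p$-divisible groups, and its unit-root objects are the $p$-adic representations of the fundamental group \cite{Crew}. Already part (i) fails there: Grubb, Kedlaya and Upton point out that algebraic Frobenius polynomials need not have their coefficients in one number field \cite[Remark~7.3]{GKU}. The unit-root part of a non-isotrivial family of ordinary elliptic curves is an example. This leaves the question whether (i) and (ii) are the only obstructions to (iii).

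\begin{ques}\label{ques}
Let $\calE$ be a convergent $F$-isocrystal on a smooth variety over a finite field. Suppose that its Frobenius polynomials have coefficients in a number field $E$, and that their roots are pure of one weight and are units away from $p$. Does $\calE$ have a companion, that is, a coefficient object with Frobenius polynomials $\iota P_x(\calE,t)$ for some embedding $\iota$ of $E$?
\end{ques}

This is a converse problem for compatible systems at the prime $p$; we do not know a place where a positive answer is put forward as a conjecture. The answer is yes on proper varieties, where convergent and overconvergent objects coincide. Our first result is that it is no on all affine varieties. We say that $\calE$ \emph{has no companion on any curve} if $\varphi^\ast\calE$ has no companion for every nonconstant morphism $\varphi$ from a smooth connected curve.

\begin{thm}\label{thm:elliptic}
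Let $X$ be a smooth connected affine $\F_p$-scheme of positive dimension, and let $\theta_x\in[-2,2]$ be given for each $x\in\lvert X\rvert$. There is a convergent $F$-isocrystal $\calE$ of rank $2$ on $X$ with the following properties.
\begin{enumerate}
\item For every $x\in\lvert X\rvert$, the polynomial $P_x(\calE,t)=1-a_xt+q_xt^2$ is the Frobenius polynomial of an ordinary elliptic curve over $k(x)$.
\item $a_x/\sqrt{q_x}-\theta_x$ tends to $0$ as $q_x\to\infty$.
\item $\calE$ has no companion on any curve.
\end{enumerate}
\end{thm}

By (ii), adding the Sato--Tate law to the hypotheses of Question~\ref{ques} would not change the answer. These isocrystals are sums of two objects of rank one, but irreducibility does not help either.

\begin{thm}\label{thm:irreducible}
Let $X$ be as above and $E$ a real quadratic field in which $p=\lambda\lambda'$ splits. Identify $E_\lambda$ with $\Q_p$. There is a continuous homomorphism $\rho\colon\pi_1(X)\to\SL_2(\Z_p)$ with open image such that:
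\begin{enumerate}
\item For every $x\in\lvert X\rvert$, the trace $a_x$ of $\rho(F_x)$ lies in $\lambda'^{-\lfloor m_x/2\rfloor}\subset E$, and both its conjugates lie in $[-2,2]$.
\item The unit-root $F$-isocrystal attached to $\rho$ has no companion on any curve.
\end{enumerate}
\end{thm}

This object satisfies (i) and (ii) of Theorem~\ref{thm:LA}. Its slopes at $\lambda'$ lie in $[-1/2,1/2]$, as they must for an irreducible coefficient object of rank $2$ with trivial determinant.

One may hope to repair Question~\ref{ques} by bounding the wild ramification, in the way that the de Rham condition enters the Fontaine--Mazur conjecture. Our main theorem measures how much such a bound achieves.

Let $X$ be a smooth connected affine curve and $\chi\colon\pi_1(X)\to\Z_p^\times$ a continuous character. Write $s_n(\chi)$ for the largest Swan conductor of $\chi$ modulo $p^n$ at a point at infinity. Let $E$ be a totally real field with a fixed embedding into $\Q_p$. For $B,r>0$, let $\calW_E(X,B,r)$ be the set of $\chi$ satisfying the following conditions:
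\begin{itemize}
\item For every $x\in\lvert X\rvert$, the number $a_x(\chi)=\chi(F_x)+q_x\chi(F_x)^{-1}$ lies in $\calO_E$, and all its conjugates have absolute value at most $2\sqrt{q_x}$.
\item $s_n(\chi)\leq Bp^{rn}$ for every $n\geq1$.
\end{itemize}
If $\calU_\chi$ is the unit-root $F$-isocrystal of $\chi$, the Frobenius polynomials of
\[
\calE_\chi=\calU_\chi\oplus\calU_\chi^\vee(-1)
\]
are $1-a_x(\chi)t+q_xt^2$. The unit-root character of a family of ordinary elliptic curves over $X$ lies in $\calW_\Q(X,B,1)$ for some $B$, by the known ramification of the Igusa tower \cite[Chapter~12]{KM}. No character of infinite geometric order has slower growth. See \cite{KW} and \cite{Kra} for the growth of conductors in general and in geometric towers.

\begin{thm}\label{thm:threshold}
Let $X$ be a smooth connected affine curve over $\F_p$.
\begin{enumerate}
\item If $r<2$, then $\calW_\Q(X,B,r)$ is finite for every $B$.
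\item For large $B$, the set $\calW_\Q(X,B,2)$ contains $2^{\aleph_0}$ characters $\chi$ such that $\calE_\chi$ has no companion on any curve.
\item If $E\neq\Q$, the conclusion of \emph{(ii)} already holds for $\calW_E(X,B,1)$.
\end{enumerate}
\end{thm}

Thus over a larger coefficient field, even the slowest possible growth does not force companions to exist. Over $\Q$, the critical exponent for finiteness is exactly $2$. We do not prove that the finitely many characters in (i) come from families of elliptic curves; that remains open.

The examples are constructed modulo successive powers of $p$, imposing conditions at finitely many points in each step. This scheme is due to Ramakrishna \cite{Ram} and Khare--Larsen--Ramakrishna \cite{KLR}. They work over number fields, where the corrections introduce infinitely many ramified primes and one controls a set of primes of density one. On an affine variety in characteristic $p$, all the new ramification can be put at infinity, and we control every point.

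For Theorem~\ref{thm:threshold}~(i) we compare two characters at the first level where they differ, as in the method of Faltings and Serre \cite{Fal}. The difference is an Artin--Schreier character, and we need a point of small degree at which it is nontrivial. If its conductor is about $p^L$, the Riemann hypothesis gives a point of degree $2L+O(1)$. That would prove (i) only for $r<1$, a range containing no character of infinite geometric order. The following result removes the factor $2$.

\begin{thm}\label{thm:AS}
Let $X$ be a closed subscheme of $\A^d_{\F_p}$. There is a constant $c$ with the following property. Let $L\geq1$ be an integer and $f\in\F_p[T_1,\ldots,T_d]$ a polynomial of degree at most $p^L$. If
\[
\Tr_{\F_{p^m}/\F_p}f(x)=0\qquad\text{for all }x\in X(\F_{p^m})
\]
holds for every $m\leq L+c\sqrt L$, then it holds for every $m$.
\end{thm}

The main term $L$ is optimal (Remark~\ref{rem:optimal}). The proof uses Dwork's trace formula \cite{Dwo} modulo $p$, in the elementary form developed by Anderson \cite{And}. It expresses sums over $X(\F_{p^m})$ as traces of words of length $m$ in finitely many operators on a space of bounded dimension. The linear relations among these operators, inserted at about $\sqrt m$ places in a word, give a recursion in $m$.

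The paper is organized as follows. Section~\ref{sec:existence} constructs representations with prescribed Frobenius classes and gives a criterion for the absence of companions. Section~\ref{sec:AS} proves Theorem~\ref{thm:AS} and a version for curves in terms of Swan conductors. The main theorems are proved in Section~\ref{sec:main}.

\textbf{Notation.}
Schemes are of finite type over $\F_p$, and are not assumed geometrically connected. The set of closed points of $X$ is $\lvert X\rvert$. For $x\in\lvert X\rvert$ we put $m_x=[k(x):\F_p]$ and $q_x=p^{m_x}$.

We choose a Frobenius element $F_x\in\pi_1(X)$ for each $x$. It is normalized so that, under the equivalence between continuous $\Q_p$-representations $\rho$ and unit-root convergent $F$-isocrystals (\cite{Crew}, \cite[Theorem~3.7]{KedN}), the Frobenius polynomial at $x$ is $\det(1-t\rho(F_x))$.

The Swan conductor of a character of finite order of a local Galois group is its largest break in the upper numbering. The Swan conductor of a product is at most the maximum of those of the factors.

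We fix an odd prime $\ell_0\neq p$, and write $\alpha\in\Z_p^\times$ for the unit root of $t^2-t+p$. The \emph{constant character} is the character of $\pi_1(X)$ with $F_x\mapsto\alpha^{m_x}$. The number $\alpha^m+p^m\alpha^{-m}$ is an integer of absolute value at most $2p^{m/2}$.

\section{Existence of representations with prescribed Frobenius classes}\label{sec:existence}

We use the following vanishing theorem: if $X$ is a noetherian affine $\F_p$-scheme, then $H^i_{\text{\'et}}(X,\mathcal F)=0$ for every $p$-torsion sheaf $\mathcal F$ and every $i\geq2$ \cite[X, Th\'eor\`eme~5.1]{SGA4}.

\begin{lem}\label{lem:coh}
Let $X$ be connected and affine, $M$ a finite $\F_p[\pi_1(X)]$-module, and $S\subset\lvert X\rvert$ a finite set. Then $H^2(\pi_1(X),M)=0$, and the restriction map
\[
H^1(\pi_1(X),M)\longrightarrow\bigoplus_{x\in S}M/(F_x-1)M
\]
is surjective.
\end{lem}

\begin{proof}
The map $H^i(\pi_1(X),M)\to H^i_{\text{\'et}}(X,M)$ is bijective for $i=1$ and injective for $i=2$. This gives the first assertion. Let $j$ be the inclusion of $X\setminus S$ in $X$. The target of the restriction map is $H^1_{\text{\'et}}(S,M)$, so its cokernel embeds in $H^2_{\text{\'et}}(X,j_!j^\ast M)=0$.
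\end{proof}

\begin{prop}\label{prop:realize}
Let $X$ be connected and affine. Let $\Gamma$ be a profinite group and $\Gamma_1\supset\Gamma_2\supset\cdots$ open normal subgroups with trivial intersection, such that each $\Gamma_n/\Gamma_{n+1}$ is an elementary abelian $p$-group. Suppose that we are given a continuous homomorphism $\rho_1\colon\pi_1(X)\to\Gamma/\Gamma_1$ and, for each $x\in\lvert X\rvert$, a subset $\Sigma_x\subset\Gamma$ stable under conjugation. Assume that
\begin{enumerate}
\item $\rho_1(F_x)$ lies in the image of $\Sigma_x$ for every $x$, and
\item for each $n$, the map $\Sigma_x\to\Gamma/\Gamma_n$ is surjective for all but finitely many $x$.
\end{enumerate}
Then $\rho_1$ lifts to a continuous homomorphism $\rho\colon\pi_1(X)\to\Gamma$ with $\rho(F_x)\in\Sigma_x$ for every $x$.
\end{prop}

\begin{proof}
Let $S_n$ be the set of $x$ such that $m_x\leq n$ or $\Sigma_x\to\Gamma/\Gamma_n$ is not surjective. The sets $S_n$ are finite and increasing, and their union is $\lvert X\rvert$.

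We construct compatible homomorphisms $\rho_n\colon\pi_1(X)\to\Gamma/\Gamma_n$ and, for $x\in S_n$, conjugacy classes $\gamma_x\subset\Sigma_x$ whose images contain $\rho_n(F_x)$. A class $\gamma_x$, once chosen, is never changed. Assumption (i) starts the induction.

Suppose that step $n$ is done. For $x\in S_{n+1}\setminus S_n$, the set $\Sigma_x$ surjects onto $\Gamma/\Gamma_n$, so we can choose a class $\gamma_x\subset\Sigma_x$ whose image contains $\rho_n(F_x)$. For each $x\in S_{n+1}$, pick $g_x\in\gamma_x$ lifting $\rho_n(F_x)$.

Regard $M=\Gamma_n/\Gamma_{n+1}$ as a $\pi_1(X)$-module through $\rho_n$. By Lemma~\ref{lem:coh}, $\rho_n$ lifts to a homomorphism $\rho'$ with values in $\Gamma/\Gamma_{n+1}$. Put $\mu_x=g_x\rho'(F_x)^{-1}\in M$. By the same lemma, there is a cocycle $\xi$ with $\xi(F_x)\equiv\mu_x$ modulo $(F_x-1)M$ for all $x\in S_{n+1}$. Then $\rho_{n+1}=\xi\rho'$ lifts $\rho_n$, and $\rho_{n+1}(F_x)$ is conjugate to the image of $g_x$ by an element of $M$. This completes the induction.

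Let $\rho$ be the limit of the $\rho_n$. Each $\gamma_x$ is closed and meets every coset $\rho(F_x)\Gamma_n$, so it contains $\rho(F_x)$.
\end{proof}

The next two lemmas will be used to check assumption (ii).

\begin{lem}\label{lem:isometry}
For $m\geq1$, the map $u\mapsto u+p^mu^{-1}$ is an isometric bijection of $\Z_p^\times$ onto itself.
\end{lem}

\begin{proof}
The images of $u$ and $u'$ differ by $(u-u')(1-p^m/uu')$, and the second factor is a unit. An isometry of a compact metric space into itself is surjective.
\end{proof}

\begin{lem}\label{lem:covering}
Let $E$ be a totally real field of degree $g$. There is a constant $c_E$ such that, for every nonzero fractional ideal $\fka$, every coset of $\fka$ in $E$ contains an element whose conjugates all have absolute value at most $c_EN(\fka)^{1/g}$.
\end{lem}

\begin{proof}
By Minkowski's theorem, $\fka$ contains some $\beta\neq0$ whose conjugates are all $O(N(\fka)^{1/g})$. Reduce an element of the coset modulo $\beta\calO_E$ into $\beta D$, where $D$ is a fixed bounded fundamental domain for $\calO_E$ in $E\otimes\R$.
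\end{proof}

The absence of companions will be certified by a congruence at the single prime $\ell_0$.

\begin{lem}\label{lem:no companion}
Let $\calE$ be a convergent $F$-isocrystal of rank $2$ on a smooth scheme $X$. Suppose that its Frobenius polynomials have coefficients in a number field $E$, that their roots are units away from $p$, and that the Frobenius trace $a_x$ lies in $\ell_0\calO_E[1/p]$ for all but finitely many $x$. Then $\calE$ has no companion on any curve.
\end{lem}

\begin{proof}
Let $\varphi\colon C\to X$ be a nonconstant morphism from a smooth connected curve, and suppose that $\varphi^\ast\calE$ has a companion. Each irreducible constituent of the companion is a constant twist of an object with determinant of finite order. The twisting constant is algebraic, since the Frobenius eigenvalues are. Applying Theorem~\ref{thm:LA} to the constituents, we obtain a semisimple companion which is a lisse Weil $\overline{\Q}_{\ell_0}$-sheaf. Its Frobenius eigenvalues are $\ell_0$-adic units, so it is \'etale. It therefore comes from a continuous representation $\rho'\colon\pi_1(C)\to\GL_2(\calO)$, where $\calO$ is the ring of integers of a finite extension of $\Q_{\ell_0}$.

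By the Chebotarev density theorem, the points $y\in\lvert C\rvert$ with $\rho'(F_y)$ trivial modulo the maximal ideal have positive Dirichlet density. On the other hand, the points with $k(y)\neq k(\varphi(y))$ have density zero. Indeed, the fibers of $\varphi$ have bounded cardinality and its image lies in a curve, so there are only $O(p^{m/2})$ such points with $m_y=m$.

Hence there is a point $y$ with $k(y)=k(\varphi(y))$, with $\rho'(F_y)$ residually trivial, and with $a_{\varphi(y)}\in\ell_0\calO_E[1/p]$. The trace of $\rho'(F_y)$ is then congruent both to $2$ and to $0$. This is impossible because $\ell_0$ is odd.
\end{proof}

\section{Proofs of Theorem~\ref{thm:AS} and its variant for curves}\label{sec:AS}

We first set up the trace formula. Put $R=\F_p[T_1,\ldots,T_d]$, and let $R_{\leq\delta}$ be the subspace of polynomials of degree at most $\delta$. Write $\mathbf1=(1,\ldots,1)$. Define an $\F_p$-linear map $\kappa\colon R\to R$ by
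\[
\kappa(T^a)=
\begin{cases}
T^{(a+\mathbf1)/p-\mathbf1}&\text{if $p$ divides every entry of $a+\mathbf1$,}\\
0&\text{otherwise.}
\end{cases}
\]
It satisfies $\kappa(u^pv)=u\kappa(v)$ and $\deg\kappa(v)\leq(\deg v)/p$. We identify an element of $R$ with the operator of multiplication by it.

\begin{lem}\label{lem:trace formula}
Let $m\geq1$ and $\delta\geq0$ be integers, and let $h\in R$ have degree at most $(p^m-1)\delta$. Then $\kappa^m\circ h$ preserves $R_{\leq\delta}$, and
\[
\sum_{x\in\F_{p^m}^d}h(x)=(-1)^d\tr\bigl(\kappa^m\circ h\mid R_{\leq\delta}\bigr).
\]
\end{lem}

\begin{proof}
The first assertion follows from the degree estimate for $\kappa$. Write $h=\sum h_aT^a$. The coefficient of $T^b$ in $\kappa^m(hT^b)$ is $h_{(p^m-1)(b+\mathbf1)}$, which vanishes if $\lvert b\rvert>\delta$. So the trace is the sum of the $h_a$ over those $a$ whose entries are all positive multiples of $p^m-1$. The sum of $x^a$ over $\F_{p^m}^d$ is $(-1)^d$ for these $a$, and is $0$ for all others.
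\end{proof}

Now let $X\subset\A^d$ be defined by $g_1,\ldots,g_s\in R$. For $I\subset\{1,\ldots,s\}$ put $G_I=\prod_{i\in I}g_i^{p-1}$. The characteristic function of $X(\F_{p^m})$ in $\F_{p^m}^d$ is
\begin{equation}\label{eq:indicator}
\prod_i\bigl(1-g_i^{p^m-1}\bigr)=\sum_I(-1)^{\lvert I\rvert}G_I^{1+p+\cdots+p^{m-1}}.
\end{equation}

A \emph{letter} is a monomial in which each variable has exponent at most $p-1$. A \emph{word} is a finite sequence of letters, possibly empty, and $\lvert w\rvert$ denotes its length. For $w=w_0w_1\cdots w_{m-1}$ put
\[
\phi_w=\prod_{i=0}^{m-1}w_i^{p^i},\qquad
\Lambda_I(w)=(\kappa\circ w_{m-1}G_I)\circ\cdots\circ(\kappa\circ w_0G_I).
\]
The identity $\kappa(u^pv)=u\kappa(v)$ gives
\begin{equation}\label{eq:composite}
\Lambda_I(w)=\kappa^m\circ\phi_wG_I^{1+p+\cdots+p^{m-1}}.
\end{equation}

Choose an integer $\delta_0\geq0$ such that $\deg(aG_I)\leq(p-1)\delta_0$ for every letter $a$ and every $I$. Then
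\begin{equation}\label{eq:contract}
\deg\bigl(\Lambda_I(w)v\bigr)\leq\delta_0+p^{-\lvert w\rvert}(\deg v-\delta_0).
\end{equation}
In particular, each $\Lambda_I(w)$ preserves $N_0=R_{\leq\delta_0+1}$. Let $N=\bigoplus_IN_0$, and let $\Lambda(w)\in\End(N)$ act by $\Lambda_I(w)$ on the summand indexed by $I$. Thus $\Lambda(ww')=\Lambda(w')\Lambda(w)$. We extend $\Lambda$ linearly to $\F_p$-linear combinations of words. Put $j=\dim\End(N)$; this number depends only on the equations of $X$.

\begin{lem}\label{lem:relation}
For every word $y$ of length $j$, there is a linear combination $y'$ of words of length less than $j$ such that $\Lambda(y-y')=0$.
\end{lem}

\begin{proof}
Let $V_i\subset\End(N)$ be the span of the $\Lambda(w)$ with $\lvert w\rvert\leq i$. The space $V_0$ has dimension one. If $V_i=V_{i+1}$, then $V_{i+1}=V_{i+2}$. Hence $V_{j-1}=V_j$.
\end{proof}

Let $f\in R$ have degree at most $p^L$. For a word $w$ of length $m\geq1$ define
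\[
A(w)=\sum_{x\in X(\F_{p^m})}\phi_w(x)f(x),\qquad
S(w)=\sum_{x\in X(\F_{p^m})}\phi_w(x)\Tr_{\F_{p^m}/\F_p}f(x).
\]
Both sums lie in $\F_p$. We extend $A$ and $S$ linearly.

\begin{lem}\label{lem:sums}\hfill
\begin{enumerate}
\item $\Tr_{\F_{p^m}/\F_p}f$ vanishes on $X(\F_{p^m})$ if and only if $S(w)=0$ for all words $w$ of length $m$.
\item $S(w_0\cdots w_{m-1})=\sum_{i=0}^{m-1}A(w_i\cdots w_{m-1}w_0\cdots w_{i-1})$.
\item Let $u$ and $v$ be words with $\lvert u\rvert\geq L+1$, and let $\eta$ be a linear combination of words with $\Lambda(\eta)=0$. Then $A(u\eta v)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\phi_w$ with $\lvert w\rvert=m$ are the monomials with all exponents at most $p^m-1$. They span the space of $\F_{p^m}$-valued functions on $\F_{p^m}^d$, which proves (i).

For (ii), write the trace of $f(x)$ as $\sum_if(x^{p^i})$, and substitute $x'=x^{p^i}$ in the $i$-th term. This substitution permutes $X(\F_{p^m})$ and rotates the word by $i$ places.

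We prove (iii). By \eqref{eq:contract}, the operator $\Lambda_I(u)\circ f$ maps $N_0$ into itself, because $p^{-L-1}(p^L+1)\leq1$. These operators define an element $\Theta\in\End(N)$. Let $y$ be any word and put $m=\lvert uyv\rvert\geq L+1$. The polynomial $f\phi_{uyv}G_I^{1+p+\cdots+p^{m-1}}$ has degree at most
\[
p^L+(p^m-1)\delta_0\leq(p^m-1)(\delta_0+1).
\]
So Lemma~\ref{lem:trace formula}, together with \eqref{eq:indicator} and \eqref{eq:composite}, gives
\[
A(uyv)=(-1)^d\str\bigl(\Lambda(v)\Lambda(y)\Theta\bigr).
\]
Here $\str$ is the sum of the traces on the summands of $N$, taken with the signs $(-1)^{\lvert I\rvert}$. The right side is a linear function of $\Lambda(y)$ which does not depend on the length of $y$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AS}]
Put $K=3j+5$ and $c=4K^2$. Suppose that $m>L+c\sqrt L$. Then
\begin{equation}\label{eq:room}
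m-L\geq K\sqrt m.
\end{equation}
Indeed, if $m\geq2L$, then $m-L\geq m/2\geq K\sqrt m$ because $m\geq4K^2$. If $m<2L$, then $m-L>c\sqrt{m/2}\geq K\sqrt m$.

By Lemma~\ref{lem:sums}~(i) and induction on $m$, it is enough to show that $S(w)$ is a linear combination of values of $S$ on shorter nonempty words whenever $\lvert w\rvert=m$.

Put $b=\lceil\sqrt m\rceil$ and $t=\lceil m/(b+j)\rceil$. Then $2\leq t\leq\sqrt m+1$, and \eqref{eq:room} gives
\begin{equation}\label{eq:length}
m-tj-2b-j\geq L+1.
\end{equation}
In particular $tj\leq m\leq t(b+j)$, so we can cut $w$ as
\[
w=y_1z_1y_2z_2\cdots y_tz_t,\qquad\lvert y_i\rvert=j,\quad\lvert z_i\rvert\leq b.
\]
Choose $y_i'$ as in Lemma~\ref{lem:relation}, and put
\[
\omega=(y_1-y_1')z_1(y_2-y_2')z_2\cdots(y_t-y_t')z_t.
\]
Then $\omega-w$ is a linear combination of nonempty words shorter than $w$. It remains to prove that $S(\omega)=0$.

Expand $\omega$ into words $\tilde y_1z_1\cdots\tilde y_tz_t$, where $\tilde y_i$ runs over the words occurring in $y_i-y_i'$. Apply Lemma~\ref{lem:sums}~(ii) to each of them. This writes $S(\omega)$ as a linear combination of values of $A$, indexed by the choices of $\tilde y_1,\ldots,\tilde y_t$ and of a starting position. The starting position lies in exactly one block $\tilde y_iz_i$.

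Fix $i$, fix the words $\tilde y_k$ for all $k\neq i-1$, and fix the starting position inside $\tilde y_iz_i$. Here indices are taken modulo $t$, and $i-1\neq i$ since $t\geq2$. The rotated word has the form $u\,\tilde y_{i-1}\,v$, where $v$ is $z_{i-1}$ followed by an initial part of $\tilde y_iz_i$. Neither $u$ nor $v$ depends on $\tilde y_{i-1}$. We have $\lvert v\rvert\leq2b+j$ and
\[
\lvert u\rvert+\lvert v\rvert\geq\sum_k\lvert z_k\rvert=m-tj,
\]
so $\lvert u\rvert\geq L+1$ by \eqref{eq:length}. The sum over $\tilde y_{i-1}$ is therefore a multiple of $A\bigl(u(y_{i-1}-y_{i-1}')v\bigr)$, which is zero by Lemma~\ref{lem:sums}~(iii). These groups of terms partition the whole sum, so $S(\omega)=0$.
\end{proof}

We now pass to curves. Since $X$ is affine, every continuous character $\pi_1(X)\to\F_p$ is the character $\varepsilon_f$ of an Artin--Schreier covering $y^p-y=f$ with $f\in\calO(X)$. We normalize the sign so that $\varepsilon_f(F_x)=\Tr_{k(x)/\F_p}f(x)$.

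\begin{cor}\label{cor:curves}
Let $X$ be a smooth connected affine curve. There is a constant $c'$ with the following property. Let $L\geq1$ be an integer, and let $\varepsilon\colon\pi_1(X)\to\F_p$ be a nonzero continuous character with Swan conductor at most $p^L$ at each point at infinity. Then $\varepsilon(F_x)\neq0$ for some $x$ with $m_x\leq L+c'\sqrt L$.
\end{cor}

\begin{proof}
Let $\overline X$ be the smooth compactification. Write $\varepsilon=\varepsilon_f$, where $f$ is chosen with the smallest possible sum of pole orders. Suppose that $f$ has a pole of order $e>p^L$ at a point $z$. If $e$ were prime to $p$, the Swan conductor at $z$ would be $e$. Hence $p$ divides $e$.

If moreover $e$ exceeds a constant depending only on $X$, the Riemann--Roch theorem gives a function $h$, regular outside $z$, with a pole of order $e/p$ at $z$ and any prescribed leading coefficient. Since $k(z)$ is perfect, we can choose $h$ so that $f-(h^p-h)$ has a pole of smaller order at $z$. This contradicts the choice of $f$. Therefore all poles of $f$ have order at most $p^{L+L_0}$, for an integer $L_0\geq0$ depending only on $X$.

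Let $H$ be a large multiple of the reduced divisor $\overline X\setminus X$. The products of $e$ elements of $H^0(\overline X,\calO(H))$ span $H^0(\overline X,\calO(eH))$ for every $e\geq1$ \cite[Theorem~6 and its corollary]{Mum}. Embed $X$ in an affine space by an $\F_p$-basis of $H^0(\overline X,\calO(H))$. Then $f$ is the restriction of a polynomial of degree at most $p^{L+L_0}$.

Let $c$ be the constant of Theorem~\ref{thm:AS} for this embedding. If $\varepsilon(F_x)=0$ for all $x$ with $m_x\leq L+L_0+c\sqrt{L+L_0}$, then that theorem gives $\varepsilon(F_x)=0$ for all $x$. The Chebotarev density theorem then gives $\varepsilon=0$, contrary to our assumption.
\end{proof}

\begin{rem}\label{rem:optimal}
The sum of the degrees of the points with $m_x\leq M$ is $O(p^M)$. By the Riemann--Roch theorem, there is a function $f\in\calO(X)$ vanishing at all these points, with poles of order $O(p^M)$, one of which has order prime to $p$. Then $\varepsilon_f\neq0$. So the bound in Corollary~\ref{cor:curves} cannot be lowered below $L-O(1)$.
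\end{rem}

\section{Proofs of the main theorems}\label{sec:main}

We begin with the two theorems which hold in every dimension.

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Take $\Gamma=\Z_p^\times$ and $\Gamma_n=1+p^n\Z_p$. Let $\rho_1$ be the constant character modulo $p$. Let $\Sigma_x$ be the set of $u\in\Z_p^\times$ such that $a=u+q_xu^{-1}$ satisfies
\[
a\in\ell_0\Z,\qquad\lvert a\rvert\leq2\sqrt{q_x},\qquad\bigl\lvert a-\theta_x\sqrt{q_x}\bigr\rvert\leq q_x^{1/4}.
\]
The two inequalities define an interval whose length tends to infinity with $q_x$. For fixed $n$ and large $q_x$, this interval contains multiples of $\ell_0$ in every class modulo $p^n$. By Lemma~\ref{lem:isometry}, assumption (ii) of Proposition~\ref{prop:realize} holds. In particular, assumption (i) fails for at most finitely many $x$. For those $x$ we replace $\Sigma_x$ by $\{\alpha^{m_x}\}$.

The proposition gives a character $\chi$, and we put $\calE=\calU_\chi\oplus\calU_\chi^\vee(-1)$. Every trace $a_x$ is an integer prime to $p$ with $\lvert a_x\rvert\leq2\sqrt{q_x}$. Every such integer is the trace of an ordinary elliptic curve over $k(x)$ \cite[Theorem~4.1]{Wat}. This proves (i). Part (ii) follows from the definition of $\Sigma_x$, and (iii) from Lemma~\ref{lem:no companion}.
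\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irreducible}]
Take $\Gamma=\SL_2(\Z_p)$, let $\Gamma_n$ be the kernel of reduction modulo $p^n$, and let $\rho_1$ be trivial. Let $\Sigma_x$ be the set of matrices whose trace lies in $\ell_0\lambda'^{-\lfloor m_x/2\rfloor}$ and has both conjugates in $[-2,2]$.

We check assumption (ii) of Proposition~\ref{prop:realize}. Fix $n$. The trace is a submersion at every non-scalar element of $\Gamma$, and $\Gamma_n$ has finitely many cosets. So there is an integer $n'$ such that the set of traces of each coset contains a class modulo $p^{n'}$. The elements of $\ell_0\lambda'^{-\lfloor m_x/2\rfloor}$ in a given class modulo $p^{n'}$ form a coset of the ideal $\ell_0\lambda^{n'}\lambda'^{-\lfloor m_x/2\rfloor}$. The norm of this ideal tends to $0$ as $m_x\to\infty$. By Lemma~\ref{lem:covering}, $\Sigma_x$ meets every coset of $\Gamma_n$ when $m_x$ is large.

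For the finitely many $x$ with $\Sigma_x\cap\Gamma_1=\emptyset$, replace $\Sigma_x$ by $\{1\}$. To make the image open, we modify two more sets. Let $\Omega_1$ (resp.~$\Omega_2$) be the set of $\gamma\in\Gamma_2$ for which $(\tr\gamma)^2-4$ is a nonzero square (resp.~a nonsquare) in $\Q_p$. Both sets are open, nonempty and stable under conjugation. Choose distinct points $x_1,x_2$ of large degree, so that $\Sigma_{x_i}$ meets $\Omega_i$, and replace $\Sigma_{x_i}$ by $\Sigma_{x_i}\cap\Omega_i$.

Proposition~\ref{prop:realize} now gives $\rho$ satisfying (i). The Lie algebra of its image contains $\log\rho(F_{x_1})$, which is regular and diagonalizable over $\Q_p$, and $\log\rho(F_{x_2})$, which has no eigenvalue in $\Q_p$. These two elements are linearly independent, and the second lies in no Borel subalgebra. They therefore generate $\mathfrak{sl}_2(\Q_p)$, and the image is open.

The roots of $1-a_xt+t^2$ are units away from $p$, so (ii) follows from Lemma~\ref{lem:no companion}.
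\end{proof}

We turn to Theorem~\ref{thm:threshold}, starting with the finiteness statement.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}~(i)]
Fix $B$ and $r<2$. Let $\chi,\chi'\in\calW_\Q(X,B,r)$ be congruent modulo $p^n$, where $n\geq1$. We show that they are congruent modulo $p^{n+1}$, provided that $n\geq n_0$ for some $n_0$ depending only on $X$, $B$ and $r$.

The integer $a_x(\chi)-a_x(\chi')$ is divisible by $p^n$ and has absolute value at most $4p^{m_x/2}$. It is therefore zero when $m_x\leq2n-5$. For these $x$, Lemma~\ref{lem:isometry} gives $\chi(F_x)=\chi'(F_x)$.

Write $\chi/\chi'\equiv1+p^n\varepsilon$ modulo $p^{n+1}$. Then $\varepsilon\colon\pi_1(X)\to\F_p$ is a character, and $\varepsilon(F_x)=0$ whenever $m_x\leq2n-5$. Its Swan conductors are at most $Bp^{r(n+1)}$, hence at most $p^L$ for an integer $L=rn+O(1)$. Since $r<2$, we have $L+c'\sqrt L\leq2n-5$ for large $n$. Corollary~\ref{cor:curves} then gives $\varepsilon=0$, as claimed.

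It follows that an element of $\calW_\Q(X,B,r)$ is determined by its reduction modulo $p^{n_0}$. By class field theory, there are only finitely many characters $\pi_1(X)\to(\Z/p^{n_0})^\times$ with bounded conductor.
\end{proof}

For the remaining parts we repeat the construction of Proposition~\ref{prop:realize} while keeping track of the conductors. We need one standard fact from Artin--Schreier--Witt theory (\cite{Bry}; see also \cite{KW}). For $f\in\calO(X)$, the Witt vector $(f,0,0,\ldots)$ defines a character $\eta_f\colon\pi_1(X)\to\Z_p$ lifting $\varepsilon_f$. If the poles of $f$ have order at most $D$, then $\eta_f$ modulo $p^k$ has Swan conductor at most $p^{k-1}D$ at each point at infinity.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}~(ii) and (iii)]
Let $g=[E:\Q]$, where now $E=\Q$ is allowed. Let $\lambda$ be the prime defined by the embedding $E\hookrightarrow\Q_p$, so that $\calO_E/\lambda^n=\Z/p^n$. Let $W_m$ be the set of $u\in\Z_p^\times$ such that $u+p^mu^{-1}$ lies in $\ell_0\calO_E$ and has all conjugates of absolute value at most $2p^{m/2}$.

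Apply Lemma~\ref{lem:covering} to the ideal $\ell_0\lambda^n$, and use Lemma~\ref{lem:isometry}. We find a positive integer $c_1$ such that, with $M_n=\lceil2n/g\rceil+c_1$,
\begin{equation}\label{eq:dense}
W_m\longrightarrow(\Z/p^n)^\times\quad\text{is surjective for all }m\geq M_n.
\end{equation}
By the Weil bound, after increasing $c_1$ we may choose closed points $y_n$ with
\[
M_{n+1}\leq m_{y_n}\leq M_{n+1}+O(1).
\]

Let $(e_n)_{n\geq2}$ be an arbitrary sequence in $\F_p$. We construct characters $\chi_n\colon\pi_1(X)\to\Z_p^\times$ for $n\geq2$, together with units $u_x$, such that
\begin{equation}\label{eq:induction}
\chi_n(F_x)\equiv u_x\pmod{p^n}\qquad\text{whenever }m_x<M_n.
\end{equation}
Let $\chi_2$ be the constant character, and put $u_x=\alpha^{m_x}$ for $m_x<M_2$.

Suppose that $\chi_n$ is constructed. For $M_n\leq m_x<M_{n+1}$, use \eqref{eq:dense} to choose $u_x\in W_{m_x}$ congruent to $\chi_n(F_x)$ modulo $p^n$. Then choose $f_n\in\calO(X)$ such that
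\[
\varepsilon_{f_n}(F_x)\equiv p^{-n}\bigl(u_x\chi_n(F_x)^{-1}-1\bigr)\pmod p\quad\text{for }m_x<M_{n+1},
\qquad\varepsilon_{f_n}(F_{y_n})=e_n.
\]
The trace maps $k(x)\to\F_p$ are surjective, so it suffices to prescribe the values of $f_n$ at these points. The sum of their degrees is $O(p^{2n/g})$. By the Riemann--Roch theorem, we can take $f_n$ with poles of order at most $B_0p^{2n/g}$, where $B_0$ is independent of $n$ and of the sequence $(e_n)$. Put
\[
\chi_{n+1}=\chi_n\cdot\exp(p^n\eta_{f_n}).
\]
Since $n\geq2$, the exponential converges and is congruent to $1+p^n\varepsilon_{f_n}$ modulo $p^{n+1}$. Hence \eqref{eq:induction} holds for $n+1$.

The $\chi_n$ converge to a character $\chi$ with $\chi(F_x)=u_x$ for all $x$. So $\chi$ satisfies the first condition in the definition of $\calW_E$, and $a_x(\chi)\in\ell_0\calO_E$ for all but finitely many $x$. The reciprocal roots of $1-a_x(\chi)t+q_xt^2$ are algebraic integers with product $q_x$. By Lemma~\ref{lem:no companion}, $\calE_\chi$ has no companion on any curve.

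Next we bound the ramification. The character $\exp(p^n\eta_{f_n})$ is trivial modulo $p^k$ if $n\geq k$. If $n<k$, its reduction modulo $p^k$ factors through $\eta_{f_n}$ modulo $p^{k-n}$. Since $\chi_2$ is unramified at infinity, we get
\[
s_k(\chi)\leq\max_{0\leq n<k}B_0\,p^{k-n-1}p^{2n/g}.
\]
The right side is at most $B_0p^{2k}$ if $g=1$, and at most $B_0p^k$ if $g\geq2$.

Finally, make all the choices so that the units chosen in step $n$ depend only on $e_2,\ldots,e_{n-1}$, and $f_n$ depends only on $e_2,\ldots,e_n$. If two sequences first differ at the index $n$, they give the same $\chi_n$, and the resulting characters differ modulo $p^{n+1}$ at $F_{y_n}$. We therefore obtain $2^{\aleph_0}$ distinct characters.
\end{proof}

\end{document}
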